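\documentclass{amsart}
\usepackage{amssymb,booktabs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Range}{Range}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbB}{\mathbb B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}

\title{The Exact Rate of Random Codes in Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
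Best and Lubotzky proved that a family of finite groups has good random codes precisely when its maximal-subgroup growth is uniformly polynomial, and gave bounds for the attainable rates and distances. We determine these rates and distances for every family. The main step is a Poisson law, uniform over all finite groups: below the critical distance, $n$ random elements are $\delta$-robust with probability $e^{-Z}+O(e^{-cn})$, where $Z$ is the expected number of maximal subgroups containing too many of them. We obtain a necessary and sufficient condition for each pair of distance and rate, formulas for the Gilbert--Varshamov (GV) rate and range, and a characterization of all strong GV families. As an application we compute the rate for the direct powers of any finite group.
\end{abstract}
\maketitle

\section{Introduction}

For $s>1$ and $0<\delta<1$, let
\[
H_s(\delta)=\delta\log_s(s-1)-\delta\log_s\delta-(1-\delta)\log_s(1-\delta).
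\]
If $\delta<1-1/p$, a union bound shows that a random linear code over $\bbF_p$ of rate below $1-H_p(\delta)$ is likely to have normalized distance at least $\delta$. This is the Gilbert--Varshamov bound. The union bound loses almost nothing. Hao, Huang, Livshyts and Tikhomirov \cite{HHLT} proved that, over a fixed field and at rates bounded away from $0$ and $1$, the minimum distance in length $n$ is distributed as if non-proportional codewords were independent, up to an error $O(e^{-c\sqrt n})$.

Chapman, Dinur and Lubotzky \cite{CDL} replaced the columns of a generator matrix by elements of an arbitrary group.

\begin{definition}
Put $t=\lfloor(1-\delta)n\rfloor+1$. An $n$-tuple in a group $G$ is \emph{$\delta$-robust} if any $t$ of its entries generate $G$. For finite $G$, let $P_G(n,\delta)$ be the probability that a uniformly random $n$-tuple is $\delta$-robust.
\end{definition}

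The following notions are due to Best and Lubotzky \cite{BL}. Write $\rk(G)$ for the least number of generators of $G$, $m_s(G)$ for its number of maximal subgroups of index $s$, and $q(G)$ for the least index of a proper subgroup. For a family $\cG=(G_i)$ of nontrivial finite groups, put
\[
r_i=\rk(G_i),\qquad q_\cG=\liminf_i q(G_i),\qquad
\mu_\cG=\max\Big\{1,\ \limsup_i\max_s\frac{\log_s m_s(G_i)}{r_i}\Big\}.
\]
The family has \emph{uniform PMSG} (polynomial maximal-subgroup growth) if $\mu_\cG<\infty$.

\begin{definition}
For $0<\delta,\rho<1$, put $n_i=\lceil r_i/\rho\rceil$ and $\bbP_\cG(\delta,\rho)=\liminf_i P_{G_i}(n_i,\delta)$. The family is \emph{$(\delta,\rho)$-GV} if $\bbP_\cG(\delta,\rho)>0$. Its \emph{rate} $R_\cG(\delta)$ is the supremum of such $\rho$, and $\Range(\cG)$ is the supremum of the $\delta$ with $R_\cG(\delta)>0$; empty suprema are $0$. It is \emph{strong GV} if $R_\cG(\delta)>0$ for all $0<\delta<1$.
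\end{definition}

\begin{theorem}[Best--Lubotzky \cite{BL}]\label{thm:BL}
A family is $(\delta,\rho)$-GV for some $\delta,\rho$ if and only if it has uniform PMSG. In that case $R_\cG(\delta)>0$ for $\delta<1-1/q_\cG$. If also $r_i\to\infty$, then for these $\delta$, with $H_\infty(\delta)=\delta$,
\[
\frac{1-H_{q_\cG}(\delta)}{\mu_\cG}\le R_\cG(\delta)\le\frac{1-\delta}{\mu_\cG}.
\]
\end{theorem}

The two bounds agree only when $q_\cG=\infty$. Best and Lubotzky also found the exact rate for powers of a simple group, and determined the range and the strong GV property when $r_i\to\infty$ or $q_\cG=\infty$. We treat all families.

\subsection{A Poisson law}
Call a maximal subgroup \emph{heavy} if it contains at least $t$ entries of the tuple. A tuple is robust exactly when no maximal subgroup is heavy. The expected number of heavy subgroups is
\[
Z_G(n,\delta)=\sum_{s\ge2}m_s(G)\beta_s,\qquad \beta_s=\bbP[\operatorname{Bin}(n,1/s)\ge t].
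\]

\begin{theorem}[Poisson law]\label{thm:poisson}
For every $\eps>0$ there are $c,C>0$ such that, for every nontrivial finite group $G$, every $n$, and every $\eps\le\delta\le1-1/q(G)-\eps$,
\[
\big|P_G(n,\delta)-e^{-Z_G(n,\delta)}\big|\le Ce^{-cn}.
\]
\end{theorem}

Nothing is assumed about the rank or the subgroup growth of $G$. For $G=\bbF_p^k$ and $\delta$ in this range, we recover the generator-matrix form of the theorem of \cite{HHLT}, with a smaller error and with constants independent of $p$.

\subsection{GV families, rate and range}
The next theorem decides the GV property for each pair $(\delta,\rho)$.

\begin{theorem}[Exact GV characterization]\label{thm:char}
Let $0<\delta,\rho<1$. A family $\cG$ is $(\delta,\rho)$-GV if and only if
\begin{enumerate}
\item the numbers $Z_{G_i}(n_i,\delta)$ are bounded;
\item the groups $G_i$ with $q(G_i)<1/(1-\delta)$ have bounded rank; and
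\item for all large $i$, the group $G_i$ has at least one $\delta$-robust $n_i$-tuple.
\end{enumerate}
If $r_i\to\infty$, then \textup{(3)} follows from \textup{(1)} and \textup{(2)}.
\end{theorem}

To solve condition (1) for $\rho$, we weight each index by its own entropy. Put
\[
\cM_\delta(G)=\max\Big\{\frac{\log_s m_s(G)}{1-H_s(\delta)}:\ s>\frac1{1-\delta},\ m_s(G)>0\Big\},
\]
with $\max\emptyset=0$.

\begin{theorem}[Exact rate]\label{thm:rate}
Suppose that $r_i\to\infty$. If $\delta<1-1/q_\cG$, then
\[
R_\cG(\delta)=\liminf_{i}\frac{r_i}{\cM_\delta(G_i)},
\qquad
\bbP_\cG(\delta,\rho)=\exp\Big(-\limsup_i Z_{G_i}(n_i,\delta)\Big).
\]
The formula for $R_\cG(\delta)$ also holds if $\delta=1-1/q_\cG$ and $m_{q_\cG}(G_i)$ is bounded. In all other cases $R_\cG(\delta)=0$.
\end{theorem}

The range of a general family involves two more parameters. Define $\sigma^*(G)$ by
\[
1/\sigma^*(G)=\min_\nu\max_M\nu(M),
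\]
where $\nu$ runs over the probability measures on $G$ and $M$ over the maximal subgroups. By linear programming duality, $\sigma^*(G)$ is the fractional covering number of $G$ by proper subgroups. It is infinite exactly for cyclic groups. With $\inf\emptyset=\infty$, put
\[
\sigma_\cG=\liminf_i\sigma^*(G_i),\qquad q^\infty_\cG=\lim_{r\to\infty}\inf\{q(G_i):r_i\ge r\}.
\]

\begin{theorem}[Range and strong GV]\label{thm:range}
If $\cG$ has uniform PMSG, then
\[
\Range(\cG)=1-\frac1{\min\{\sigma_\cG,q_\cG^\infty\}}.
\]
Such a family is strong GV if and only if, whenever a nontrivial group $Q$ is a quotient of infinitely many $G_i$, the group $Q$ is cyclic and these $G_i$ have bounded rank.
\end{theorem}

The difficulty in these theorems is that many maximal subgroups could be heavy together. We separate them using crowns, as Gasch\"utz \cite{Ga} and Detomi--Lucchini \cite{DL} did for the probability of generation. We then show that two subgroups with the same core are rarely both heavy. This step depends on the classification of finite simple groups.

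Section~\ref{sec:prelim} contains binomial estimates and group-theoretic background. Section~\ref{sec:prim} studies maximal subgroups with a common core. The four theorems are proved in Section~\ref{sec:finite}, and Section~\ref{sec:ex} treats direct powers.

\section{Preliminaries}\label{sec:prelim}

Fix $\eps>0$ and assume $\delta\ge\eps$. An index $s$ is \emph{admissible} if $\delta\le1-1/s-\eps$. In statements involving admissible indices, $n$ is large in terms of $\eps$, and $c,C$ denote positive constants depending only on $\eps$, which may change from line to line. With $\tau=t/n$, we then have $1/s+\eps\le\tau\le1-\eps/2$.

\subsection{Binomial estimates}

\begin{lemma}\label{lem:bin}
Let $s\le s'$ be admissible.
\begin{enumerate}
\item We have $1-H_s(\delta)\ge c$ and $\frac{c}{ns}\,s^{-n(1-H_s(\delta))}\le\beta_s\le s^{-n(1-H_s(\delta))}$.
\item We have $\beta_{s'}\le(s/s')^{\eps n}\beta_s$.
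\item Let $(\xi_j,\xi_j')$, $j\in[n]$, be independent pairs of indicators with means $1/s$ and $1/s'$. If $\bbP[\xi_j\ne\xi_j']\ge1/(2s)$ for at least $n-t$ values of $j$, then
\[
\bbP\Big[\sum\xi_j\ge t,\ \sum\xi_j'\ge t\Big]\le e^{-cn}\beta_s.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Delta(x)=x\ln(xs)+(1-x)\ln\frac{1-x}{1-1/s}$. The standard tail estimates are
\begin{equation}\label{eq:tail}
e^{-n\Delta(\tau)}/(n+1)\le\beta_s\le e^{-n\Delta(\tau)}.
\end{equation}
We have $\Delta(1-\delta)=(1-H_s(\delta))\ln s\ge\max\{2\eps^2,\eps\ln s-\ln2\}$. Also $0\le\Delta'\le\ln(Cs)$ on $[1-\delta,\tau]$, an interval of length at most $1/n$. This gives (1).

For $j\ge t$ and $p\le1/s$, the derivative of $\ln(p^j(1-p)^{n-j})$ with respect to $\ln p$ is $(j-np)/(1-p)\ge\eps n$. This gives (2).

For (3), put $y=\tau(s-1)/(1-\tau)\ge1+\eps s$ and $w=\bbE y^{\xi_j}=(1-1/s)/(1-\tau)\le2/\eps$. Then $y^{-t}w^n=e^{-n\Delta(\tau)}$, and
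\[
\bbE y^{(\xi_j+\xi_j')/2}\le w-\tfrac12(\sqrt y-1)^2\,\bbP[\xi_j\ne\xi_j'].
\]
Since $(\sqrt y-1)^2\ge cs$, the right side is at most $(1-c)w$ for $n-t$ values of $j$. Apply Markov's inequality and \eqref{eq:tail}.
\end{proof}

The next lemma is a version of \cite[Proposition 3.2]{HHLT} that is uniform in the alphabet.

\begin{lemma}\label{lem:span}
Let $V$ be a vector space of admissible size $s$ over a finite field. Let $\bbB\subseteq V^n$ be the set of words with at least $t$ zeros, and let $D\subseteq V^n$ have size at most $s^2$. Let $b_1,\dots,b_k$ be independent and uniform in $\bbB$, where $k\le cn$. With probability at least $1-e^{-cn}$, no linear combination of the $b_i$ with two or more nonzero coefficients lies in $\bbB+D$.
\end{lemma}

\begin{proof}
Let $\nu$ give mass $\tau$ to $0\in V$ and mass $(1-\tau)/(s-1)$ to each other vector. Since $|\bbB|\ge\binom nt(s-1)^{n-t}$, the uniform measure on $\bbB$ is at most $(n+1)\nu^n$. Both measures are invariant under nonzero scalars. Moreover
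\[
\tau^2\le\sum_x\nu(x)^2\le\tau-(1-\tau)(\tau-1/s)\le\tau-\eps^2/2.
\]
There are at most $s^{k+2}$ choices of a combination and an element of $D$. Fix one, in which $b_1$ and $b_2$ occur, say, and condition on the other $b_i$. We must bound $\bbP[b_1+b_2+w\in\bbB]$ for a fixed word $w$. Under $\nu^n\times\nu^n$, each coordinate of this sum vanishes with probability at most $\sum\nu(x)^2$. Hoeffding's inequality gives the bound $e^{-cn}$, which suffices for bounded $s$.

For large $s$, first discard the event that some two $b_i$ have more than $t-\eps^2n/4$ common zeros. It has probability at most $e^{-cn}$, again by Hoeffding's inequality. Condition on the zero sets. Outside the common zeros of $b_1$ and $b_2$, the coordinates of the sum vanish independently, each with probability at most $1/(s-1)$. The bound is now $2^n(s-1)^{-\eps^2n/4}\le s^{-cn}$, which suffices.
\end{proof}

\subsection{Primitive groups}
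Let $L$ be a finite primitive group with socle $N$, and let $\cS$ be its set of core-free maximal subgroups. Every $M\in\cS$ satisfies $MN=L$, and $M=N_L(M\cap N)$ if $M\cap N\ne1$. We use the following known results, whose constants are absolute.

\smallskip\noindent\textbf{(P1)} At most $Cs^{3/2}$ members of $\cS$ have index $s$ \cite{LPS}. If $N$ is abelian, then $\cS$ consists of the complements to $N$. They are parametrized by the derivations $L/N\to N$, of which there are at most $|N|^{3/2}$ \cite{GH}.

\smallskip\noindent\textbf{(P2)} (O'Nan--Scott; see \cite{AS} and \cite[Chapter 1]{BE}.) Let $N=S_1\times\dots\times S_k$ with $S_i\cong S$ nonabelian simple, let $M\in\cS$, and suppose $J=M\cap N\ne1$. There is a partition of $[k]$ into blocks of size $b$, permuted transitively by $L$, such that $J=\prod_BJ_B$ with $J_B\le S_B=\prod_{i\in B}S_i$. One of the following holds.
\begin{itemize}
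\item \emph{Product type}: $b=1$. Let $X$ and $Y$ be the groups induced on $S_1$ by $N_L(S_1)$ and $N_M(S_1)$. Then $Y$ is core-free and maximal in $X$, $J_1=Y\cap S_1$, and $[L:M]=[X:Y]^k$. When $N$ is minimal normal, this matches the conjugacy classes of product type bijectively with the classes of core-free maximal subgroups of $X$.
\item \emph{Diagonal type}: $b\ge2$ and each $J_B\cong S$ is a full diagonal of $S_B$. When $N$ is minimal normal, the blocks are minimal among blocks of size at least $2$.
\end{itemize}
If $N$ is not minimal normal, every $M\in\cS$ has diagonal type with $b=2$. We also have $|\Out S|\le3\log_2q(S)$ and $q(S)^2<|S|$ \cite[Theorem A]{BEJ}.

\smallskip\noindent\textbf{(P3)} A maximal subgroup of an almost simple group has at most $u^C$ maximal subgroups of index $u$ \cite{BLS}.

\smallskip\noindent\textbf{(P4)} Suppose that $N$ is minimal normal, $t\ge2$, and $L/N$ is $t$-generated. The probability $P_{L,N}(t)$ that a uniform lift of a generating $t$-tuple of $L/N$ generates $L$ is independent of that tuple \cite{Ga}. It tends to $1$ as $|N|\to\infty$ \cite{LMe,LMo}.

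\smallskip
Parts (3) and (4) of the next lemma are needed only for groups $G_i$ of bounded rank.

\begin{lemma}\label{lem:as}
There are absolute constants $0<\eta\le1/5$ and $C$ with the following property. Let $X$ be almost simple with socle $S$, let $Y$ range over its core-free maximal subgroups, and let $v=\min[X:Y]$. Then:
\begin{enumerate}
\item $v^{1+\eta}\le|S|^{1-\eta}$;
\item if $U\le S$ and $|U|\ge|S|^\eta$, then $\displaystyle\sum_{[X:Y]\le v^{1+\eta}}\frac{|U\cap Y|}{|U|\,[X:Y]}\le C$;
\item $\sum_Y[X:Y]^{-2}\le C/v$;
\item if $[X:Y]=v$, then $Y\cap S$ has at most $C$ orbits on $X/Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $Y\cap S\ne1$, we have $v<|S|$, so finitely many $S$ may be ignored. A conjugacy class contributes $1/[X:Y]$ to (3). To (2) it contributes the average over $U$ of the fixed point ratio on $X/Y$, which is at most $1$.

For $S=A_d$ there are $O(d)$ classes \cite[\S5]{LMS}. For large $d$, all but the point stabilizers have index at least $\binom d2$. All four parts follow.

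Let $S$ be of Lie type, of rank $\ell$ over $\bbF_f$. The normalizer of a Sylow subgroup in the defining characteristic shows that $v\le|S|^{2/3}$, which gives (1). There are $O(\ell^6+\ell\log\log f)$ classes \cite[Theorem 1.2]{GLT}.

Suppose $\ell$ is large. By Aschbacher's theorem and Liebeck's order bound \cite{KL,Li}, either $[X:Y]\ge f^{c\ell^2}$, or $Y$ stabilizes a subspace or a pair of subspaces. We include orthogonal subgroups of symplectic groups in the second case, as hyperplane stabilizers in the orthogonal module. For each value $e$ of the least dimension or codimension involved, there are boundedly many such classes, of index at least $f^{ce\ell}$. Also $f^{c\ell}\le v\le f^{C\ell}$. So there are $O(v)$ classes, and all but boundedly many have index above $v^2$. This gives (2) and (3).

For bounded $\ell$, nonidentity elements have fixed point ratio $O(f^{-1/2})$ \cite{LS91}. The sum in (2) is therefore $O((|S|^{-\eta}+f^{-1/2})\log f)$, which is bounded.

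For the remaining assertions we read off indices from the lists of large maximal subgroups in \cite{BHR,KL,Li,LS87}. With $(\alpha,\alpha')$ as below, $X$ has a parabolic maximal subgroup of index $O(f^\alpha)$, and every non-parabolic $Y$ has index at least $cf^{\alpha'}$.
\begin{center}\small
\begin{tabular}{ll@{\qquad}ll@{\qquad}ll}
\toprule
$\mathrm{PSL}_2$&$(1,3/2)$&${}^2G_2$&$(3,4)$&$E_6^\pm$&$(21,26)$\\
$\mathrm{PSL}^\pm_d$, $d\ne2,4$&$(2d-3,2d-2)$&$G_2$&$(5,6)$&$E_7$&$(27,54)$\\
$\mathrm{PSp}_d$, $d\ge6$&$(d-1,d)$&${}^3D_4$&$(9,14)$&$E_8$&$(57,112)$\\
$\mathrm P\Omega_d$, $d\ge5$&$(d-2,d-1)$&${}^2F_4$&$(10,16)$\\
${}^2B_2$&$(2,3)$&$F_4$&$(15,16)$\\
\bottomrule
\end{tabular}
\end{center}
If $X$ involves an exceptional graph automorphism of $\mathrm{Sp}_4$, $G_2$ or $F_4$, or a triality of $\mathrm P\Omega_8^+$, use $(4,5)$, $(6,7)$, $(20,24)$ or $(9,14)$, respectively.

In every case a non-parabolic $Y$ has index at least $cf^{1/2}v$. This gives (3) for bounded $\ell$. It also shows that a subgroup of index $v$ is parabolic unless $f$ is bounded. Part (4) now follows from the Bruhat decomposition when $\ell$ is bounded. When $\ell$ is large it follows from Witt's lemma, since $e$ is bounded.
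\end{proof}

\subsection{Crowns}\label{sec:crowns}
Let $L$ be primitive with a unique minimal normal subgroup $N$. Its \emph{crown-based power} is
\[
L_m=\{(x_1,\dots,x_m)\in L^m:x_1N=\dots=x_mN\}.
\]
For a chief factor $E$ of a finite group $G$, let $I_G(E)$ be the group of elements inducing inner automorphisms of $E$.

We recall the following from \cite{DL} and \cite[\S1.3]{BE}. The non-Frattini chief factors of $G$ fall into equivalence classes, with $G$-isomorphic factors in the same class. Each class has a \emph{crown} $I/R$, where $I=I_G(E)$ for all $E$ in the class, $G/R\cong L_m$, and $I/R$ corresponds to $N^m$. The chief factors between $R$ and $I$ belong to the class. Every maximal subgroup $M$ satisfies $R\le M$ and $MI=G$ for exactly one crown, namely that of the minimal normal subgroups of $G/M_G$. We call $M$ a \emph{member} of that crown.

Number the crowns $I_j/R_j$ so that the orders of the associated groups $L^{(j)}$ are nondecreasing.

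\begin{lemma}\label{lem:reveal}
Put $K_j=I_j\cap R_1\cap\dots\cap R_{j-1}$. Then $K_jR_j=I_j$, and every maximal subgroup containing $I_j$ is a member of an earlier crown.
\end{lemma}

\begin{proof}
The quantity $|E|\,[G:I_G(E)]$ is invariant under $G$-isomorphism, and equals $|L^{(j)}|$ on the $j$th class. For a chief factor above $I_i$ it is at most $[G:I_i]<|L^{(i)}|$. This proves the second assertion. It also shows that no factor of the $j$th class is $G$-isomorphic to a chief factor of $G/I_j$, or of $G/R_i$ with $i<j$. The same then holds for their subdirect product $G/K_j$. A chief factor between $K_jR_j$ and $I_j$ would contradict this.
\end{proof}

We may therefore reveal a random tuple one crown at a time. Given its image in $G/K_j$, its image in $G/R_j$ is a uniform lift of its image in $G/I_j$. The latter is robust if no member of an earlier crown is heavy.

\section{Random Codes in Primitive Groups}\label{sec:prim}

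We keep the notation $L,N,\cS$ and that of (P2).

\begin{lemma}\label{lem:unique}
Let $N$ be nonabelian. Let $M\in\cS$ have $J=M\cap N\ne1$, with $h$ blocks of size $b\le1/\eta$. Let $K$ be generated by a uniform lift to $M$ of a generating $t$-tuple of $M/J$. The probability that $K$ lies in another member of $\cS$ with the same partition is at most $\sum_{u\ge2}u^{C-(t-1)h}$, where $C$ is absolute.
\end{lemma}

\begin{proof}
Fix a block $B$, with stabilizers $M_B$ and $K_B$. Let $Y$ be the group induced by $M_B$ on $S_B$.

We claim that $Y$ has at most $u^C$ maximal subgroups of index $u$ that do not contain $J_B$. For $b=1$ this is (P3). For $b\ge2$ we have $J_B=S\times1\le Y\le\Aut(S)\times\Sym(b)$. The subgroups containing $C_Y(J_B)$ are counted by (P1). Any other has index at most $b!$, so its existence bounds $|S|$ and hence $|Y|$. This proves the claim.

Suppose that the image of $K_B$ lies in a maximal subgroup $Y_0<Y$ of index $u$. Since $KJ=M$, we have $Y_0J_B=Y$. Let $M$ act on the cosets of the preimage of $Y_0$ in $M_B$. These cosets form $h$ fibres of size $u$, one over each block, and $K$ preserves a section, that is, a choice of one point in each fibre. The group $J=\prod J_{B'}$ is transitive on the $u^h$ sections. So each generator preserves a given section with probability $u^{-h}$, and $K$ preserves some section with probability at most $u^{-(t-1)h}$. Summing over $Y_0$ gives the stated bound for the event that $K_B$ does not induce $Y$.

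Suppose that $K_B$ induces $Y$, and that $K\le M'$, where $M'$ has the same partition. Then $J_B$ normalizes $M'\cap S_B$, and hence $M'\cap N$. Thus $J_B\le M'$. As $K$ is transitive on the blocks, $M=KJ\le M'$.
\end{proof}

The next proposition says that the union bound over one core is nearly an equality.

\begin{proposition}\label{prop:core}
Suppose that the least index $s_0$ of a member of $\cS$ is admissible, and put $z=\sum_{M\in\cS}\beta_{[L:M]}$. Then $z\le s_0^{-cn}$. For a uniform lift $(a_1,\dots,a_n)$ of any $\delta$-robust tuple of $L/N$,
\[
(1-e^{-cn})z\le\bbP[\text{some member of $\cS$ is heavy}]\le z.
\]
\end{proposition}

\begin{proof}
Since $MN=L$, each $a_j$ lies in $M$ with probability $1/[L:M]$. The upper bounds follow from (P1) and Lemma~\ref{lem:bin}(1).

Let $\cS_0$ consist of the members of index at most $s_0^{1+\eta}$, so that $|\cS_0|\le Cs_0^5$. By (P1) and Lemma~\ref{lem:bin}(2), the other members contribute at most
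\[
C\beta_{s_0}\sum_{s\ge2}s^{3/2-\eps\eta n/(1+\eta)}\le e^{-cn}z
\]
to $z$, and we ignore them.

Fix $M\in\cS_0$ of index $s$, and put $J=M\cap N$. A \emph{rival} of $M$ is another member $M'\in\cS_0$ whose index $s'$ is at least $s$. Put $\theta(M')=|J\cap M'|/|J|$. Given that $a_j\in M$, the entry $a_j$ is uniform in a coset of $J$, so it lies in $M'$ with probability at most $\theta(M')$. If $J\ne1$, then $\theta(M')\le1/2$. Indeed, $J\le M'$ would force $M'\cap N=J$ and $M'=N_L(J)=M$.

\smallskip\noindent\emph{Case 1: $s_0\le e^{c_1n}$, for a small constant $c_1$.}
Lemma~\ref{lem:bin}(3) applies to $M$ and any rival $M'$. This is clear if $J\ne1$. If $J=1$, then $(M\cap M')N\ne L$, so by robustness more than $n-t$ of the cosets $a_jN$ miss $M\cap M'$. Hence the expected number of heavy pairs in $\cS_0$ is at most $|\cS_0|e^{-cn}z$. For small $c_1$, Bonferroni's inequality finishes this case.

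\smallskip
From now on $s_0>e^{c_1n}$. For a $t$-set $T\subseteq[n]$, let $E(M,T)$ be the event that $a_j\in M$ for all $j\in T$. Say that it occurs \emph{alone} if it occurs and no other $E(M',T')$ does, where $M'$ is $M$ or a rival of $M$. Two events cannot both occur alone, and $\beta_s\le\binom nts^{-t}$. So it suffices to show that, for all but an $e^{-cn}$ fraction of the sets $T$,
\[
\bbP[E(M,T)\text{ occurs alone}\mid E(M,T)]\ge1-e^{-cn}.
\]
Condition on $E(M,T)$. At most $n^{2j}$ sets $T'$ have $|T'\setminus T|=j$.

\smallskip\noindent\emph{Case 2: $N$ is abelian.}
Parametrize $\cS$ by the group $D$ of derivations, with $M$ corresponding to $0$. For $U\subseteq[n]$, let $D_U$ consist of the derivations vanishing at $a_iN$ for all $i\in U$. Then $|D|\le s^{3/2}$, and $D_U=0$ if $|U|\ge t$.

Call a $(t-1)$-set $U$ \emph{deficient} if $|D_U|>s^{1/2}$. There are at most $n^2$ deficient sets. To see this, start with $U_0=\emptyset$, and keep adding to $U_0$ an element of $U$ that divides $|D_{U_0}|$ by more than $s^{1/2}$. This stops after at most two steps. For $i\notin U$, evaluation at $a_iN$ is injective on $D_U\le D_{U_0}$. Hence
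\[
U=\{i:[D_{U_0}:D_{U_0\cup\{i\}}]\le s^{1/2}\},
\]
so $U_0$ determines $U$.

Since $\binom nt\ge e^{cn}$, we may assume that $T$ contains no deficient set. The conditional expected number of other events is then
\[
\sum_{T'\ne T}|D_{T\cap T'}|\,s^{-|T'\setminus T|}\le n^2s^{-1/2}+\sum_{j\ge2}n^{2j}s^{3/2-j}\le e^{-cn}.
\]

\smallskip\noindent\emph{Case 3: $N$ is nonabelian.}
If $N$ is minimal normal, then $s_0\le v^k$ with $v$ as in Lemma~\ref{lem:as}. Otherwise $s_0=|N|^{1/2}$. In both cases every member of $\cS_0$ meets $N$ in a subgroup of order at least $|N|^\eta$. In particular, its blocks have size at most $1/\eta$. We claim that, for an absolute constant $C_0$,
\begin{equation}\label{eq:rivals}
\sum_{M'\text{ rival}}\theta(M')^{C_0}/s'\le C.
\end{equation}

First let $M'$ have a different partition, and put $J'=M'\cap N$. For one of the two partitions, every block of their join contains at least two of its blocks. An element of $J\cap J'$ is determined by one coordinate in each block of the join. So $|J\cap J'|\le\max\{|J|,|J'|\}^{1/2}=|J|^{1/2}$, and
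\begin{equation}\label{eq:far}
\theta(M')\le|N|^{-\eta/2}.
\end{equation}
As $|\cS_0|\le C|N|^5$, these rivals contribute a bounded amount to \eqref{eq:rivals}.

Next let $M'$ have the same partition, with $b\ge2$. The $N$-class of $J'$ is $L$-invariant, so it is determined on one block. These rivals thus lie in at most $|\Out S|^{b-1}$ classes, each of size $s'$. They have $\theta(M')\le1/q(S)$, since $J$ is a power of $S$. By (P2) their contribution is bounded.

Finally let $M$ and $M'$ both have product type. Then $\theta(M')\le|J_1\cap Y'|/|J_1|$, where $Y'\le X$ is induced by $M'$ and $[X:Y']\le v^{1+\eta}$. When $M'$ is uniform in its class, so is $Y'$. Lemma~\ref{lem:as}(2) with $U=J_1$ completes the proof of \eqref{eq:rivals}.

Since $\theta\le1/2$, the conditional expected number of events $E(M',T')$ with $M'$ a rival and $|T'\setminus T|=j\ge1$ is at most
\[
n^{2j}\sum_{M'}\frac{\theta(M')^{t-j}}{(s')^{j}}\le
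\begin{cases}
Cn^22^{-t}(2n^2/s_0)^{j-1},& j\le t-C_0,\\
Cs_0^5(n^2/s_0)^j,& j>t-C_0.
\end{cases}
\]
The sum over $j$ is at most $e^{-cn}$. The events with $M'=M$ contribute at most $\sum_{j\ge1}(n^2/s)^j\le e^{-cn}$.

It remains to treat $T'=T$. Rivals with a different partition contribute at most $C|N|^{5-\eta t/2}$ by \eqref{eq:far}. The entries indexed by $T$ generate $M$ modulo $J$, by robustness. So Lemma~\ref{lem:unique} bounds by $e^{-cn}$ the probability that they lie in a rival with the same partition.
\end{proof}

For a fixed number of generators we need a weaker form of this comparison.

\begin{lemma}\label{lem:fixed}
Let $N$ be nonabelian and minimal normal, let $t\ge2$, and let $L/N$ be $t$-generated. Then
\[
\sum_{M\in\cS}[L:M]^{-t}\le C_t\,(1-P_{L,N}(t)).
\]
\end{lemma}

\begin{proof}
We may assume that $|N|$ is large. Let $K$ be generated by a uniform lift of a generating $t$-tuple of $L/N$, so that $\bbP[K\le M]=[L:M]^{-t}$. We split $\cS$ into three parts.

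The first part consists of the complements to $N$ and the subgroups of diagonal type with $b\le2/\eta$. For these we show that $\bbP[K=M\mid K\le M]\ge1/2$, so that they contribute at most $2\bbP[K\ne L]$. For complements this is clear.

In the diagonal case, $J\cong S^h$ is a large minimal normal subgroup of $M$, and $C_M(J)$ embeds in $\Sym(b)^h$. By (P4), $KC_M(J)=M$ with conditional probability $1-o(1)$. If this holds and $K\ne M$, then $K$ lies in a maximal subgroup of $M$ containing neither $J$ nor $C_M(J)$. The images of these two groups are the minimal normal subgroups of the corresponding primitive quotient. So the maximal subgroup has index $|J|$ and core $C_M(J)\cap C_M(E)$, where $E$ is a chief factor of order $|J|$ inside $C_M(J)$. By the Jordan--H\"older theorem there are at most $\log_2 b!$ such cores. By (P1), this possibility has probability $O(|J|^{3/2-t})=o(1)$.

The second part consists of the other subgroups of diagonal type. By minimality of the blocks, the $L$-translates of one pair $\{1,j\}$ in a block connect every block. So a class is determined by $j$ and by the class of the projection of $J$ to $S_1\times S_j$. There are thus at most $k|\Out S|=O(\log|N|)$ classes, each of index at least $|N|^{1-\eta/2}$. Since $v^k\le|N|^{1-\eta}$, they contribute $O(v^{k(1-t)})$.

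The third part consists of the subgroups of product type. It contributes $O(v^{k(1-t)})$ by Lemma~\ref{lem:as}(3).

It remains to show that $\bbP[K\ne L]\ge cv^{k(1-t)}$. Let $\xi$ count the subgroups containing $K$ in one class of product type and index $v^k$. Summing over this class,
\[
\bbP[\xi>0]=v^{-kt}\sum_M\bbE[1/\xi\mid K\le M].
\]
For large $k$, each conditional expectation is at least $1/2$ by Lemma~\ref{lem:unique}. For bounded $k$, the quantity $\bbE[\xi\mid K\le M]$ is at most $\sum_{M'}|J\cap M'|/|J|$, where $M'$ runs over the class. This is the number of orbits of $J$ on $L/M$, which is at most $C^k$ by Lemma~\ref{lem:as}(4). Jensen's inequality finishes the proof.
\end{proof}

\section{Random Codes in Finite Groups}\label{sec:finite}

We first consider a single crown $L_m$. Fix a $\delta$-robust $n$-tuple in $L/N$ and take a uniform lift to $L_m$. This amounts to $m$ independent lifts to $L$, which we call \emph{columns}. Let $\pi$ be the probability that no member of the crown is heavy. Let $\zeta$ be the expected number of heavy members; it does not depend on the fixed tuple.

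If $N$ is nonabelian, the cores of the members are the kernels of the projections onto one or two columns. The corresponding primitive quotients are $L$ and $L_2$. Write $z_1$ and $z_2$ for their sums $z$, so that $\zeta=mz_1+\binom m2z_2$.

If $N=V$ is abelian, let $F=\operatorname{End}_{L}(V)$. The columns define a uniformly random $F$-linear map $\phi:F^m\to V^n$. Evaluating derivations on the fixed tuple gives an $F$-subspace $D\le V^n$. The cores correspond to the points $\langle u\rangle$ of the projective space of $F^m$. Some member with core $\langle u\rangle$ is heavy exactly when $\phi(u)\in\bbB+D$.

\begin{proposition}\label{prop:crown}
If all members of the crown have admissible index, then $|\pi-e^{-\zeta}|\le e^{-cn}(1-e^{-\zeta})$.
\end{proposition}

\begin{proof}
For each core, consider the event that some member with that core is heavy. Let $\lambda$ be the sum of the probabilities of these events. Proposition~\ref{prop:core} gives $(1-e^{-cn})\zeta\le\lambda\le\zeta$. We shall prove that, for a small constant $c_2$,
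\begin{equation}\label{eq:crown}
|\pi-e^{-\lambda}|\le\lambda e^{-cn}\qquad\text{if }\lambda\le c_2n.
\end{equation}
In the abelian case we prove this for every subfamily of the events.

This suffices. If $\lambda>c_2n$, discard events in the abelian case, or columns in the nonabelian case, until the sum lies in $[c_2n/3,c_2n]$. This is possible because each event has probability at most $e^{-cn}$, and removing one of at least three columns divides the sum by at most $3$. Then \eqref{eq:crown} shows that $\pi$ is exponentially small, and so is $e^{-\zeta}$.

\smallskip\noindent\emph{Nonabelian case.}
Each event is independent of the family of events that share no column with it. By the Chen--Stein bound \cite[Theorem 1]{AGG}, $|\pi-e^{-\lambda}|$ is at most
\[
\sum\bbP[E]\,\bbP[E']+\sum_{E\ne E'}\bbP[E\cap E'],
\]
where both sums run over ordered pairs sharing a column. Of two distinct such events, one is a two-column event using a column that the other does not use. Given all the other columns, it has probability at most $z_2$. The bound is therefore at most $C\lambda(z_1+(m-1)z_2)$. Now $z_1,z_2\le e^{-cn}$ and $((m-1)z_2)^2\le2\zeta z_2$, which gives \eqref{eq:crown}.

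\smallskip\noindent\emph{Abelian case.}
We sieve over linearly independent sets, an idea familiar from Schmidt's work on random lattices; see \cite{Kl}. Let $\Pi$ be any set of projective points, and let $\Sigma\subseteq\Pi$ be the set of those whose events occur. Let $Y_k$ count the linearly independent $k$-subsets of $\Sigma$. Let $Y_k^*$ count those whose span contains a further point of $\Sigma$. For $r\ge1$,
\begin{equation}\label{eq:sieve}
\Big|\mathbf 1_{\Sigma=\emptyset}-\sum_{k<r}(-1)^kY_k\Big|\le Y_r+\sum_{2\le k<r}Y_k^*.
\end{equation}
Indeed, if $x\in\Sigma$, adding or removing $x$ pairs off terms of opposite sign. An unpaired set avoids $x$, and either spans $x$ or extends by $x$ to an independent $r$-set.

Put $s=|V|$. The events have a common probability $p$, with $p\le|D|\beta_s\le2p\le s^{-cn}$, and $\lambda=|\Pi|p$. Take $r=\lfloor c_3n\rfloor$, with $c_3$ so small that Lemma~\ref{lem:span} applies for $k\le r$ and that $s^rp\le e^{-cn}$.

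Linearly independent points give independent events, and $r$ points span at most $s^r$ points. Hence, for $1\le k\le r$,
\[
0\le\frac{\lambda^k}{k!}-\bbE Y_k\le(k-1)s^rp\,\frac{\lambda^{k-1}}{k!}.
\]
For independent $u_1,\dots,u_k$, sum over $d_1,\dots,d_k\in D$ and condition on $\phi(u_i)-d_i\in\bbB$ for all $i$. Lemma~\ref{lem:span} then gives $\bbE Y_k^*\le e^{-cn}(2\lambda)^k/k!$. Taking expectations in \eqref{eq:sieve},
\[
|\pi-e^{-\lambda}|\le2\lambda^r/r!+C\lambda e^{2\lambda}e^{-cn}.
\]
This proves \eqref{eq:crown} when $c_2$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
Let $\zeta_j$ be the contribution of the $j$th crown to $Z_G(n,\delta)$. Let $p_j$ be the probability that no member of the first $j$ crowns is heavy, with $p_0=1$. By Lemma~\ref{lem:reveal} and Proposition~\ref{prop:crown},
\begin{equation}\label{eq:rec}
|p_j-e^{-\zeta_j}p_{j-1}|\le e^{-cn}(1-e^{-\zeta_j}).
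\end{equation}
Induction gives $|p_j-e^{-\zeta_1-\dots-\zeta_j}|\le e^{-cn}$ for every $j$. Small $n$ are absorbed into $C$.
\end{proof}

When $n$ is fixed, the following lemma replaces Proposition~\ref{prop:crown}.

\begin{lemma}\label{lem:large}
Fix $n$, $\delta$ and $Z_0$. There are $C_1$ and $\kappa>0$ such that $\pi\ge\kappa$ whenever $|L|>C_1$, $\zeta\le Z_0$, and $L_m$ is $t$-generated.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of examples with $|L|\to\infty$ and $\pi\to0$. Then $|N|\to\infty$, and we may pass to subsequences freely. Put $h=\binom nt$.

Let $N$ be nonabelian, so that $t\ge2$. Then $z_1\to0$ by Lemma~\ref{lem:fixed} and (P4), and $z_2\to0$ by (P1). Since $\binom m2z_2\le Z_0$, also $(m-1)z_2\to0$. Given the earlier columns, the $i$th creates a heavy member with probability at most $z_1+(i-1)z_2\le1/2$. Hence $\pi\ge e^{-2Z_0}$, a contradiction.

Let $N=V$ be abelian. Put $f=|F|$, $a=\dim_FV$ and $e=ta-\dim D$. A generating $t$-tuple of $L_m$ gives an injection of $F^m$ into the quotient of $V^t$ by the derivations, so $m\le e$. Thus $\zeta\le hf^{-e}(f^m-1)/(f-1)\le h/(f-1)$. As $\pi\ge1-\zeta$, we may assume that $f$ is constant. Then $a\to\infty$, $t\ge2$ and $e\ge a/2$. Increasing $m$ only decreases $\pi$, so we take $m=e$.

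For $U\subseteq[n]$, let $D_U\le D$ consist of the words vanishing on $U$. Let $W_U$ be the space of functionals on $V^n$ that vanish on $D$ and depend only on the coordinates in $U$. Then
\[
\dim W_U=a|U|-\dim D+\dim D_U,
\]
which equals $e$ for $t$-sets. By duality, $\pi$ is the probability that a uniform linear map $\psi:(V^n)^*\to F^e$ is bijective on $W_T$ for every $t$-set $T$.

The codimension of $W_T\cap W_{T'}$ in $W_T$ is $a|T\setminus T'|-\dim D_{T\cap T'}$. We may assume that each such number is bounded or tends to infinity. Boundedness defines an equivalence relation on the $t$-sets. Since $\dim D\le3a/2$, distinct equivalent sets meet in a $(t-1)$-set $U$ with $\dim D_U=a-O(1)$. A set $T$ contains at most one such $U$, because $D_U\cap D_{U'}=D_T=0$. So all members of a class contain a common $(t-1)$-set. For a class $\mathcal C$, the space $W_{\mathcal C}=\sum_{T\in\mathcal C}W_T$ has dimension $e+O(1)$.

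Put $b=h+1$ and write $\psi=(\psi_1,\psi_2)$, with values in $F^{e-b}\times F^b$. Denote intersection with $\ker\psi_1$ by a prime. With probability at least $1-hf^{-b}\ge3/4$, every $W_T'$ has dimension $b$.

With probability $1-o(1)$, the spaces $W'_{\mathcal C}$ are independent. Indeed, a minimal relation $w_0+\dots+w_r=0$ between them has $r\ge1$ and spans a space of dimension $r$. The sum of the $r+1$ spaces $W_{\mathcal C}$ involved has dimension exceeding $e$ by an amount tending to infinity. So there are $o(f^{re})$ candidate relations, and each lies in $\ker\psi_1$ with probability $f^{-r(e-b)}$.

Within a class with common subset $U$, the spaces $W_T'$ are independent modulo $W_U'$. This is because a functional in $W_T\setminus W_U$ depends on the coordinate in $T\setminus U$. Hence some linear map $\sum_TW'_T\to F^b$ is bijective on every $W'_T$. The restriction of $\psi_2$ equals this map with probability at least $f^{-hb^2}$. Thus $\pi\ge(3/4-o(1))f^{-hb^2}$, a contradiction.
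\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Each side of the equivalence holds if and only if every subsequence has a further subsequence on which it holds. We may therefore assume that $r_i\to\infty$ or that $r_i$ is constant. Write $G=G_i$, $n=n_i$, $Z=Z_G(n,\delta)$ and $P=P_G(n,\delta)$. The GV property always implies (3).

\smallskip\noindent\emph{Rank tending to infinity.}
We show that the GV property is equivalent to (1) and (2). Passing to a subsequence leaves three cases. If $q(G)<1/(1-\delta)$, a subgroup of least index is heavy with probability tending to $1$, so both sides fail. If $q(G)>1/(1-\delta)$, then Theorem~\ref{thm:poisson} applies with a fixed $\eps$, because $q(G)$ is an integer.

Suppose that $q(G)=q=1/(1-\delta)$. Then $\beta_q\to1/2$. If $m_q(G)\to\infty$, then $Z\to\infty$, and by (P1) the subgroups of index $q$ have unboundedly many cores. Maximal subgroups with distinct cores have product $G$, so they give pairwise independent events, as in \cite{MS}. Chebyshev's inequality shows that $P\to0$.

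Now let $m_q(G)$ be bounded. Call a crown $I/R$ \emph{critical} if it has a member $M$ of index $q$. Such a crown has $I=G$. Indeed, $M$ maps onto $G/I$, and a chain of pointwise stabilizers leads from $M$ to $M_G\le I$ with successive indices less than $q$. If $I\ne G$, the first proper image in $G/I$ would have index less than $q$.

So each critical crown has $G/R\cong S^m$, with $S$ simple, $|S|\le q!$ and $m\le m_q(G)$. For these crowns \eqref{eq:rec} is replaced by $p_j=P_{G/R_j}(n,\delta)\,p_{j-1}$. The members of all other crowns have admissible index. The same induction gives
\[
P=e^{-Z+O(1)}\prod_{\text{critical}}P_{G/R}(n,\delta)+o(1),
\]
where the product has boundedly many factors, coming from finitely many groups.

Each factor is bounded away from zero. For a fixed $Q=G/R$, consider the vector $((\#\{j:a_j\in M\}-n/q)/\sqrt n)_M$, indexed by the subgroups of index $q$. It converges to a centred Gaussian whose support is the span of the vectors $(\mathbf 1_M(g)-1/q)_M$, $g\in Q$. Taking $g=1$ shows that this span meets the open negative orthant, which therefore has positive probability. Subgroups of larger index are heavy with probability $o(1)$. Thus $P$ is bounded away from zero exactly when $Z$ is bounded.

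\smallskip\noindent\emph{Constant rank.}
Now $n$ and $t$ are fixed and (2) is automatic. Suppose that $Z\le Z_0$ and that a robust tuple exists. Then $G$ is $t$-generated. Take $C_1,\kappa$ from Lemma~\ref{lem:large}.

The crowns with $|L^{(j)}|\le C_1$ come first, and the intersection of their subgroups $R_j$ has bounded index. With probability bounded away from zero, the random tuple agrees with the given robust one modulo this intersection. Then no member of these crowns is heavy. A later crown with $\zeta_j\le1/2$ has conditional success probability at least $e^{-2\zeta_j}$. There are at most $2Z_0$ other crowns, each with conditional success probability at least $\kappa$. So $P$ is bounded away from zero.

Conversely, suppose that $P\ge\kappa_0>0$. Then $t$ random elements generate $G$ with probability at least $\kappa_0$. Reveal them crown by crown and column by column. Given success so far, the $i$th column of a crown fails with probability
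\[
|D|\,|F|^{i-1}|N|^{-t}\qquad\text{or}\qquad 1-P_{L,N}(t)+(i-1)\gamma|N|^{-t},
\]
according as $N$ is abelian or not; compare \cite{DL}. In the first case, the column must avoid the span of the derivations and the earlier columns. In the second, it must generate $L$ and avoid the images of the earlier columns under the $\gamma$ automorphisms of $L$ that are trivial on $L/N$. The graphs of these automorphisms are the core-free maximal subgroups of $L_2$.

The sum of all these failure probabilities is at most $\ln(1/\kappa_0)$. By Lemma~\ref{lem:fixed}, it is at least a constant multiple of $\sum_M[G:M]^{-t}\ge Z/\binom nt$. Hence $Z$ is bounded.
\end{proof}

Let $Z'_G(n,\delta)$ be the part of $Z_G(n,\delta)$ coming from the indices $s>1/(1-\delta)$. For fixed $\delta$ and large $n$, Lemma~\ref{lem:bin}(1) gives
\begin{equation}\label{eq:Z}
\begin{aligned}
Z'_G(n,\delta)&\le\sum_{s\ge2}s^{-c(n-\cM_\delta(G))}&&\text{if }n\ge\cM_\delta(G),\\
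Z'_G(n,\delta)&\ge\frac cn\,s_*^{\,c(\cM_\delta(G)-n)-1}&&\text{if }n\le\cM_\delta(G),
\end{aligned}
\end{equation}
where $s_*$ attains the maximum defining $\cM_\delta(G)$.

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
The formula for $\bbP_\cG$ is immediate from Theorem~\ref{thm:poisson}. In the cases where we assert $R_\cG(\delta)=0$, condition (1) or (2) of Theorem~\ref{thm:char} fails for every $\rho$.

In the other cases, (2) holds and $Z-Z'$ is bounded. Put $\rho_0=\liminf r_i/\cM_\delta(G_i)$. By \eqref{eq:Z}, $Z'_{G_i}(n_i,\delta)$ tends to $0$ if $\rho<\rho_0$, and is unbounded if $\rho>\rho_0$. The proof of Theorem~\ref{thm:char} works for every $\rho>0$. A robust tuple forces $r_i\le(1-\delta)n_i+1$, so $\rho_0\le1-\delta<1$. Hence $R_\cG(\delta)=\rho_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
If $\cG$ is $(\delta,\rho)$-GV, then conditions (2) and (3) of Theorem~\ref{thm:char} show that $q_\cG^\infty$ and $\sigma_\cG$ are at least $1/(1-\delta)$.

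Conversely, suppose that both exceed $1/(1-\delta)$. Choose $r_0$ such that $q(G_i)>1/(1-\delta)$ whenever $r_i\ge r_0$. This gives (2). Uniform PMSG gives $\cM_\delta(G_i)=O(r_i)$. So for small $\rho$, \eqref{eq:Z} gives $Z'_{G_i}(n_i,\delta)\le1/2$. Conditions (1) and (3) follow for the groups with $r_i\ge r_0$.

For $r_i<r_0$, let $Q_i$ be the quotient of $G_i$ by the intersection of its subgroups of index at most $1/(1-\delta)$. These quotients have bounded order, which gives (1). For large $i$, either $Q_i$ is trivial or $\sigma^*(Q_i)\ge\sigma^*(G_i)>1/(1-\delta)$. Rounding an optimal measure gives $\delta$-robust tuples in $Q_i$ of every large length, and so of length $n_i$ if $\rho$ is small. Take a uniform lift to $G_i$. Only maximal subgroups supplementing the kernel can be heavy, so the lift is robust with probability at least $1-Z'_{G_i}(n_i,\delta)\ge1/2$. This proves (3), and the formula for the range.

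If a noncyclic $Q$ is a quotient of infinitely many $G_i$, then $\sigma_\cG\le\sigma^*(Q)<\infty$. Also $q^\infty_\cG<\infty$ exactly when some nontrivial $Q$ is a quotient of groups $G_i$ of unbounded rank. So the stated condition is necessary for strong GV. If it holds, then $q_\cG^\infty=\infty$, and for every $\delta$ the groups $Q_i$ above are eventually cyclic. The same argument then gives $R_\cG(\delta)>0$.
\end{proof}

\section{Examples}\label{sec:ex}

For the family $\cG_H=(H^m)_{m\ge1}$, Best and Lubotzky \cite{BL} computed the rate when $H$ is simple, and gave the lower bound $1-H_{q(H)}(\delta)$ when $H$ is not perfect. Theorem~\ref{thm:rate} gives the rate for every $H$.

\begin{corollary}[Direct powers]
Let $H$ be a nontrivial finite group and put $q=q(H)$. Then $R_{\cG_H}(\delta)=0$ for $\delta\ge1-1/q$. Let $\delta<1-1/q$.
\begin{enumerate}
\item If $H$ is not perfect, let $d_p$ be the $p$-rank of $H/[H,H]$ and let $d=\max_pd_p$. Then
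\[
R_{\cG_H}(\delta)=\min_{d_p>0}\frac d{d_p}\big(1-H_p(\delta)\big).
\]
\item If $H$ is perfect and $S_0$ is a simple quotient of least order, then
\[
R_{\cG_H}(\delta)=\frac{\log q}{\log|S_0|}\big(1-H_q(\delta)\big).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
In a primitive quotient of $H^m$, the images of the $m$ factors are commuting normal subgroups that generate it. If two of them are nontrivial, the quotient equals its socle, and is $C_p$ or $S\times S$. So the maximal subgroups of $H^m$ are of three kinds:
\begin{itemize}
\item the $m\,m_s(H)$ subgroups of index $s$ pulled back from one factor;
\item the $(p^{md_p}-1)/(p-1)$ normal subgroups of index $p$;
\item $\Theta(m^2)$ subgroups of index $|S|$, for each nonabelian simple quotient $S$ of $H$.
\end{itemize}
In particular $q(H^m)=q$ and $m_q(H^m)\to\infty$, which gives the first assertion.

By Wiegold \cite{Wi}, $\rk(H^m)\sim dm$ in case (1), and $\rk(H^m)\sim\log_{|S_0|}m$ in case (2). In case (1) the normal subgroups dominate, and $\cM_\delta(H^m)\sim m\max_pd_p/(1-H_p(\delta))$. In case (2) we use $q^2\le q(S)^2<|S|$, together with $H_s(\delta)\le H_q(\delta)$ for $s\ge q$ \cite[Lemma 2.2]{BL}. These give $\cM_\delta(H^m)\sim\log_qm/(1-H_q(\delta))$. Apply Theorem~\ref{thm:rate}.
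\end{proof}

\begin{example}
For $H=C_2\times C_3^2$ and $0<\delta<1/2$, the rate is $\min\{2(1-H_2(\delta)),\,1-H_3(\delta)\}$. It lies strictly between the two bounds of Theorem~\ref{thm:BL}. This family has $q_\cG=2$ and $\mu_\cG=1$, as does $(C_2^m)$, so these two parameters do not determine the rate.
\end{example}

\begin{example}
For $H=A_5\times C_7$, the rate is $1-H_7(\delta)$ for $\delta<4/5$ and $0$ for $\delta\ge4/5$. Thus the rate can be discontinuous at the end of the range.
\end{example}

\end{document}
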